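\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cls}{\mathfrak G(m,r,T)}

\begin{document}

\title{Sharp synchronization thresholds for discrete-time networks with time-varying couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We put the synchronization theorems of Lu, Atay and Jost for time-varying networks in sharp form. Their sufficient condition, that the Hajnal diameter of the Jacobian sequence be less than one, characterizes exponential synchronization. A diameter greater than one excludes synchronization if the Jacobians are H\"older continuous, and no weaker modulus of continuity suffices. For coupled map lattices we find the optimal bound behind their spanning tree criterion. Suppose that there are $m$ vertices, that all self-weights and all nonzero weights are at least $r$, and that any $T$ consecutive graphs jointly contain a spanning tree. Then the largest possible Hajnal diameter is $\rho=\Lambda^{1/T}$, where $\Lambda$ is the positive root of $(1-\Lambda)\sum_{j=0}^{m-2}(\Lambda/r^T)^j=r$. This holds for all $m\ge2$, $T\ge1$ and $0<r\le1/2$. All such networks globally synchronize all $L$-Lipschitz maps if and only if $L\rho<1$.
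\end{abstract}

\section{Introduction}

A network of identical units synchronizes when the differences between their states die out. The units may pull nearby states apart, while the coupling averages them. When links appear and disappear, the averaging is carried out by a product of different matrices, and its strength cannot be read from a single spectrum. Lu, Atay and Jost \cite{LAJ} studied this problem for systems
\begin{equation}\label{general}
x(t+1)=F_t(x(t)),\qquad x(t)=[x^1(t),\dots,x^m(t)]^\top\in\R^m,\quad t\in\Z^+=\{0,1,\dots\}.
\end{equation}
We take $m\ge2$, write $e=[1,\dots,1]^\top$, and use two hypotheses.

\medskip
\noindent$\mathbf{H_1}$. \emph{The maps $F_t$ are $C^1$, and there is $f:\R\to\R$ with $F_t(se)=f(s)e$ for all $s$ and $t$. The Jacobians $DF_t$ are uniformly bounded and equicontinuous on compact sets.}

\medskip
\noindent$\mathbf{H_2}$. \emph{The nonempty compact set $A\subset\R$ satisfies $f(A)\subset A$ and is asymptotically stable. That is, each neighborhood of $A$ contains the forward orbit of a smaller one, and for each sufficiently small neighborhood $W$ the sets $f^n(W)$ eventually lie in any given neighborhood of $A$.}

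\medskip
The hypotheses of \cite{LAJ} also require nonsingular Jacobians and a dense orbit in $A$. We need neither. The main theorem there \cite[Theorem 1]{LAJ} states that (\ref{general}) is locally synchronized near $A$ if $\kappa<1$, where $\kappa$ is the Hajnal diameter of the Jacobian sequence (Definition \ref{def:kappa} below). No converse is proved.

The leading example is the coupled map lattice
\begin{equation}\label{cml}
x^i(t+1)=\sum_{j=1}^mG_{ij}(t)f(x^j(t)),\qquad i=1,\dots,m,
\end{equation}
where $\G=\{G(t)\}$ is a sequence of stochastic matrices. Here $\kappa=\diam(\G)e^\mu$, where $\mu$ is the largest Lyapunov exponent of $f$ on $A$. Suppose that the diagonal entries and the nonzero entries are at least $r>0$. By \cite[Theorem 3]{LAJ}, $\diam(\G)<1$ holds exactly when, for some $T$, any $T$ consecutive graphs jointly contain a spanning tree. Such a network therefore synchronizes sufficiently weak chaos. The theorem does not say how weak the chaos must be.

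This amounts to asking for the worst convergence rate of the standard consensus algorithm \cite{Mor,CMA}. The best general estimate known to us is
\begin{equation}\label{classical}
\diam(\G)\le\bigl(1-r^{(m-1)T}\bigr)^{1/((m-1)T)} .
\end{equation}
It comes from the fact that products of length $(m-1)T$ are scrambling; see \cite[Remark 4]{LAJ} and \cite[Lemma 6 and Corollary 3]{CFN}. Examples with convergence time exponential in $m$ are known \cite{OT,CFN}. Angeli and Bliman \cite{AB} obtained a better bound for $T=1$, assuming that the root and a hierarchy of levels below it stay fixed in time. Recently, Ofir and Morse \cite{OM} noted how little is known about rates outside the scrambling case. They proved that for $m>2$ no single submultiplicative consensus seminorm makes all stochastic matrices with positive diagonal and a spanning tree contractive. For nonlinear $f$, global synchronization criteria are available for static couplings \cite{JJ,LC} and for time-varying normal commuting couplings \cite{Wu}.

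In this paper we first complete the criterion $\kappa<1$. It is necessary and sufficient for exponential synchronization. If $\kappa>1$ and the Jacobians are H\"older continuous, then the system does not synchronize at any speed. For every concave modulus of continuity that is not H\"older, the last statement is false. The corresponding stability theory for autonomous systems is due to Ashwin, Buescu and Stewart \cite{ABS}, and our counterexample adapts an idea of Rodrigues and Sol\`a-Morales \cite{RS}.

Secondly, we replace (\ref{classical}) by the optimal bound. For $m\ge2$, $T\ge1$ and $0<r\le1/2$, let $\Lambda$ be the positive root of
\begin{equation}\label{root}
(1-\Lambda)\sum_{j=0}^{m-2}\Bigl(\frac{\Lambda}{r^T}\Bigr)^j=r,
\qquad\text{and put}\qquad \rho=\rho(m,r,T)=\Lambda^{1/T}.
\end{equation}
We prove that the maximum of $\diam(\G)$ is exactly $\rho$, with the root and the spanning trees free to change. This is the whole parameter range, since $r>1/2$ allows no edges. The upper bound holds in a global, nonlinear form: for maps with Lipschitz constant $L$ in any normed space, the spread of the states grows in $t$ steps by a factor of at most $2(L\rho)^t$. For $T=1$, our value coincides with the bound of \cite{AB} for a fixed hierarchy of depth $m-1$. In that case, what is new is that the hierarchy is unnecessary and that the value is the exact worst case of the full class.

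Section 2 contains definitions and four lemmas, which are proved in the Appendix. Section 3 treats the general system (\ref{general}), and Section 4 the lattice (\ref{cml}). Section 5 gives illustrations, and Section 6 concludes.

\section{Preliminaries}

\subsection{General definitions}

For points $x^1,\dots,x^m$ of a normed space, put $\diam(x)=\max_{i,j}\|x^i-x^j\|$. The Hajnal diameter $\diam(B)$ of a matrix $B$ is the diameter of its set of rows \cite{Haj}. Let $\mathcal S_A=\{se:s\in A\}$. The first notion below is the one used in \cite{LAJ}.

\begin{definition}\label{def:sync}
The system (\ref{general}) is \emph{synchronized} if there is $\eta>0$ such that $\diam(x(t_0+n))\to0$ as $n\to\infty$, uniformly over all $t_0\ge0$ and all solutions with $\dist(x(t_0),\mathcal S_A)<\eta$. It is \emph{exponentially synchronized with rate} $\gamma\in(0,1)$ if, for some $\eta$ and $C$, all these solutions satisfy $\diam(x(t_0+n))\le C\gamma^n\diam(x(t_0))$.
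\end{definition}

\begin{definition}\label{def:kappa}
With $D_t(s)=DF_t(se)$, the Hajnal diameters of the Jacobian sequence and of a stochastic matrix sequence $\G$ are
\begin{align*}
\kappa&=\sup_{s\in A}\ \limsup_{n\to\infty}\ \sup_{t_0\ge0}\
\diam\bigl(D_{t_0+n-1}(f^{n-1}(s))\cdots D_{t_0}(s)\bigr)^{1/n},\\
\diam(\G)&=\limsup_{n\to\infty}\ \sup_{t_0\ge0}\ \diam\bigl(G(t_0+n-1)\cdots G(t_0)\bigr)^{1/n}.
\end{align*}
We also put $\mu=\sup_{s\in A}\limsup_{n\to\infty}\frac1n\log|(f^n)'(s)|$.
\end{definition}

We use the coordinates $y=x^1$ and $u=Px=[x^2-x^1,\dots,x^m-x^1]^\top$, with the maximum norm, so that $|u|\le\diam(x)\le2|u|$. A matrix $B$ with equal row sums has a projection $\hat B$, defined by $PB=\hat BP$. Projection respects products, and $\|\hat B\|$ is comparable to $\diam(B)$ up to constants depending only on $m$ and the norms. In these coordinates, $\hat D_t(s)$ is the derivative of the $u$-component of $F_t$ with respect to $u$ at $(s,0)$. Put
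\[
\Pi(n,t_0,s)=\hat D_{t_0+n-1}(f^{n-1}(s))\cdots\hat D_{t_0}(s),\qquad
a_n=\sup_{t_0\ge0,\ s\in A}\|\Pi(n,t_0,s)\|.
\]

\begin{lemma}\label{lem:kappa}
Under $\mathbf{H_1}$ and $\mathbf{H_2}$, $\kappa=\lim_na_n^{1/n}=\inf_na_n^{1/n}$. For the lattice (\ref{cml}), $\kappa=\diam(\G)e^\mu$.
\end{lemma}

\subsection{Stochastic matrix sequences}

The graph of a stochastic matrix $G$ has an edge from $j$ to $i$ when $G_{ij}>0$. A graph has a \emph{spanning tree} if some vertex, a root, reaches all the others along directed paths. A stochastic matrix is \emph{scrambling} if any two of its rows have positive entries in a common column.

\begin{definition}
The class $\cls$ consists of the sequences $\G=\{G(t)\}_{t\in\Z^+}$ of $m\times m$ stochastic matrices such that
\begin{enumerate}
\item every diagonal entry and every nonzero entry of $G(t)$ is at least $r$;
\item for every $t$, the union of the graphs of $G(t),\dots,G(t+T-1)$ has a spanning tree.
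\end{enumerate}
\end{definition}

Throughout, we write
\[
K=m-2,\qquad N=KT+1,\qquad q=r^T.
\]

\begin{lemma}\label{lem:root}
Equation (\ref{root}) has exactly one positive root $\Lambda$. It satisfies
\begin{equation}\label{fixed}
\Lambda=(1-r)\sum_{k=0}^{N-1}r^k\Lambda^{-\lfloor k/T\rfloor}
\end{equation}
and
\begin{equation}\label{gap}
r^N(1-r^T)\le1-\Lambda\le r^N.
\end{equation}
\end{lemma}

The next two lemmas carry the optimal bound. The first shortens the scrambling length from $(m-1)T$ to $(m-2)T+1$ at suitably chosen times.

\begin{lemma}\label{lem:scr}
Let $\G\in\cls$. Among any $T$ consecutive integers $\tau\ge KT$, there is one for which the product $G(\tau)G(\tau-1)\cdots G(\tau-N+1)$ is scrambling.
\end{lemma}

These times may be irregularly spaced. The second lemma says that regular spacing is the worst case.

\begin{lemma}\label{lem:run}
Let $KT\le\tau_0<\tau_1<\cdots$ be integers with $\tau_{n+1}-\tau_n\le T$. Let $V:\Z^+\to[0,\infty)$ be nonincreasing, and suppose that
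\begin{equation}\label{rec}
V(\tau_n+1)\le(1-r)\sum_{k=0}^{N-1}r^kV(\tau_n-k),\qquad n\ge0.
\end{equation}
Then $V(t)\le\rho^{\,t-\tau_0}V(0)$ for all $t\ge0$.
\end{lemma}

\section{Synchronization analysis of the general system}

\begin{theorem}\label{thm:general}
Suppose that $\mathbf{H_1}$ and $\mathbf{H_2}$ hold.
\begin{enumerate}
\item[(i)] The system (\ref{general}) is exponentially synchronized if and only if $\kappa<1$. In that case $\kappa$ is the infimum of the rates, and $\mathcal S_A$ is uniformly asymptotically stable.
\item[(ii)] Suppose that for some $\alpha\in(0,1]$ the Jacobians $DF_t$ are $\alpha$-H\"older in a neighborhood of $\mathcal S_A$, uniformly in $t$. If $\kappa>1$, then (\ref{general}) is not synchronized.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that the system is exponentially synchronized with rate $\gamma$. Differentiating the solution with respect to $u(t_0)$ at $(s,0)$, $s\in A$, gives $a_n\le2C\gamma^n$. Hence $\kappa\le\gamma$.

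Conversely, let $\kappa<\gamma<1$, and choose $n$ with $a_n<\gamma^n/2$. By equicontinuity, $\|\Pi(n,t_0,s)\|\le\gamma^n/2$ for all $t_0$ and all $s$ in a neighborhood $O$ of $A$. By $\mathbf{H_2}$, there are a compact neighborhood $W$ of $A$ whose forward orbit lies in $O$, and a multiple $\ell$ of $n$ with $f^\ell(W)\subset\operatorname{int}W$. Then $\|\Pi(\ell,t_0,y)\|\le\gamma^\ell/2$ for $y\in W$. By $\mathbf{H_1}$, the $\ell$-step map has the form
\[
(y,u)\mapsto\bigl(f^\ell(y)+O(|u|),\ \Pi(\ell,t_0,y)u+o(|u|)\bigr),
\]
uniformly in $t_0$ and $y\in W$. For small $\eta$, it therefore maps $W\times\{|u|\le\eta\}$ into itself and multiplies $|u|$ by at most $\gamma^\ell$. The intermediate steps multiply $|u|$ by a bounded factor. This gives exponential synchronization with rate $\gamma$.

Since $O$ and $\eta$ can be taken arbitrarily small, $\mathcal S_A$ is uniformly stable. Once $|u|$ is small, $y$ follows an orbit of $f$ closely for any prescribed number of steps. By $\mathbf{H_2}$, the solution thus enters any smaller invariant set of the same form within a bounded time. This gives uniform attraction.

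\medskip
(ii) We construct a backward solution of a limit system which starts on $\mathcal S_A$ at time $-\infty$ and is off the diagonal at time $0$. The letter $C$ denotes constants independent of the indices and of the small parameter $\delta$ introduced below.

Let $\mathcal F$ be the closure of $\{F_t\}$ under $C^1$ convergence on compact sets. It is a compact metrizable space by $\mathbf{H_1}$. For $\Phi\in\mathcal F$, let $\hat\Phi(s)$ be the projection of $D\Phi(se)$. Each $\Phi$ preserves the diagonal and has the same H\"older bound as the $F_t$. So, for $s\in A$ and small $z,u$,
\begin{equation}\label{expand}
\begin{gathered}
\Phi(s+z,u)=\bigl(f(s)+f'(s)z+E,\ \hat\Phi(s)u+H\bigr),\\
|E|\le C(|z|^{1+\alpha}+|u|),\qquad |H|\le C(|z|+|u|)^\alpha|u|.
\end{gathered}
\end{equation}

\emph{Step 1: a backward orbit of the linearization.}
Let $Z=\mathcal F\times A\times\{w\in\R^{m-1}:|w|=1\}$. Call a finite word $(\Phi_j,s_j,w_j)_j$ over $Z$ \emph{genuine} if the $\Phi_j$ are consecutive maps $F_t$ and
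\begin{equation}\label{genuine}
s_{j+1}=f(s_j),\qquad \hat\Phi_j(s_j)w_j=|\hat\Phi_j(s_j)w_j|\,w_{j+1}.
\end{equation}
Put $\varphi(\Phi,s,w)=\log|\hat\Phi(s)w|$. This function is upper semicontinuous and bounded above. Since $a_n\ge\kappa^n$, there is a genuine word of length $n$ along which the sum of $\varphi$ is at least $n\log\kappa-\log2$. Let $\nu_n$ be the shift-invariant probability measure on $Z^{\Z}$ carried by the periodic repetition of this word. Let $\nu$ be a weak limit point of the $\nu_n$. Regarding $\varphi$ as a function of the zeroth letter, we get $\int\varphi\,d\nu\ge\log\kappa$.

For each $k$, consider the sequences whose letters $-k,\dots,0$ form a limit of genuine words. They form a closed set of $\nu_n$-measure at least $1-k/n$, hence of $\nu$-measure $1$. Passing to an ergodic component, we may assume that $\nu$ is ergodic and retains both properties.

Put $\chi=\int\log|f'(s)|\,d\nu\in[-\infty,\infty)$ and $\chi_M=\int\log\max\{|f'(s)|,1/M\}\,d\nu$, so that $\chi_M\downarrow\chi$ as $M\to\infty$. By Birkhoff's theorem for the inverse shift, there is a sequence $(\Phi_k,s_k,w_k)_{k\le0}$ whose finite words are limits of genuine words, and along which the backward averages of $\varphi$ and of the integrands just listed converge to their integrals. In particular it satisfies (\ref{genuine}), and all the values $\varphi_k=\varphi(\Phi_k,s_k,w_k)$ are finite. Write
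\[
c_k=f'(s_k),\qquad B_k=\hat\Phi_k(s_k),\qquad v_k=\exp\Bigl(-\sum_{j=k}^{-1}\varphi_j\Bigr)w_k .
\]
Choose constants such that
\[
1<\beta<\beta_1:=\beta^{1+\alpha}<\gamma<\kappa<\gamma_+<\beta^\alpha\gamma .
\]
This is possible by first taking $\beta$ close to $1$ and then $\gamma$ close to $\kappa$. For $j<k\le0$ we have
\begin{equation}\label{lin}
v_{j+1}=B_jv_j,\qquad |v_0|=1,\qquad |v_k|\le C\gamma^k,\qquad \|B_{k-1}\cdots B_{j+1}\|\le C\gamma_+^{\,k-j}.
\end{equation}
The last bound holds because the product is a limit of products $\Pi(k-j-1,\cdot,\cdot)$.

\emph{Step 2: the direction along the diagonal.}
Given numbers $|b_k|\le\beta_1^k$, $k<0$, we define linearly a solution $z=\mathcal Rb$ of $z_{k+1}=c_kz_k+b_k$ such that $|z_k|\le C\beta^k$ for $k\le0$.

If $\chi<\log\beta_1$, fix $M$ with $\chi_M<\log\beta_1$, and put $z_k=\sum_{j<k}c_{k-1}\cdots c_{j+1}b_j$. For each $\epsilon>0$, convergence of the averages gives
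\[
|c_{k-1}\cdots c_{j+1}|\le C_\epsilon\exp\bigl((\chi_M+\epsilon)(k-j)+2\epsilon|k|\bigr).
\]
For small $\epsilon$, it follows that $|z_k|\le Ce^{2\epsilon|k|}\beta_1^k\le C\beta^k$.

If $\chi\ge\log\beta_1$, no $c_k$ vanishes. Put $z_k=-\sum_{j=k}^{-1}(c_k\cdots c_j)^{-1}b_j$. Now $|c_k\cdots c_j|^{-1}\le C_\epsilon\exp(-\chi(j-k)+2\epsilon|k|)$. For small $\epsilon$, this gives $|z_k|\le C|k|e^{2\epsilon|k|}\beta_1^k\le C\beta^k$.

\emph{Step 3: a nonlinear backward solution.}
For small $\delta>0$, let $\mathcal K$ be the set of sequences $(z_k,u_k)_{k\le0}$ with
\[
|z_k|\le\delta^{1/2}\beta^k,\qquad |u_k-\delta v_k|\le\tfrac12\delta\gamma^k .
\]
It is convex and compact in the product topology. Let $E_k,H_k$ be the remainders in (\ref{expand}) for $\Phi_k$ at $(s_k+z_k,u_k)$. On $\mathcal K$,
\[
|E_k|\le C\delta^{(1+\alpha)/2}\beta_1^k,\qquad |H_k|\le C\delta^{1+\alpha/2}(\beta^\alpha\gamma)^k .
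\]
Define
\[
\tilde z=\mathcal RE,\qquad \tilde u_k=\delta v_k+\sum_{j<k}B_{k-1}\cdots B_{j+1}H_j .
\]
By Step 2 and (\ref{lin}), we have $|\tilde z_k|\le C\delta^{(1+\alpha)/2}\beta^k$ and $|\tilde u_k-\delta v_k|\le C\delta^{1+\alpha/2}(\beta^\alpha\gamma)^k$. Fix $\delta$ so small that $(z,u)\mapsto(\tilde z,\tilde u)$ maps $\mathcal K$ into itself. This map is continuous by dominated convergence, so it has a fixed point by the Schauder--Tychonoff theorem. The points $x_k=(s_k+z_k,u_k)$ then satisfy
\[
x_{k+1}=\Phi_k(x_k),\qquad \lim_{k\to-\infty}\dist(x_k,\mathcal S_A)=0,\qquad |u_0|\ge\delta/2 .
\]

\emph{Step 4: return to the original system.}
For each $n$, the block $\Phi_{-n},\dots,\Phi_{-1}$ is a limit of blocks $F_{t_0},\dots,F_{t_0+n-1}$. So for some $t_0$, the solution of (\ref{general}) with $x(t_0)=x_{-n}$ has $\diam(x(t_0+n))>\delta/4$. Letting $n\to\infty$ shows that no $\eta$ satisfies Definition \ref{def:sync}.
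\end{proof}

\begin{remark}
The sufficiency in (i) is the theorem of \cite{LAJ}, with the same idea of proof. Part (ii) is a nonautonomous counterpart of the instability result in \cite{ABS}. Step 1 is a version of the known principle that uniform growth rates are realized by ergodic measures \cite{Sch}. Step 3 is a Lyapunov--Perron construction, with the exponents balanced as in Henry's theorem for a constant linear part \cite[Theorem 5.1.5]{Hen}. At $\kappa=1$ the linearization cannot decide, as the systems $(y,u)\mapsto(y/2,u\pm u^3)$ show.
\end{remark}

The regularity assumption in (ii) cannot be weakened.

\begin{theorem}\label{thm:holder}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$. Suppose that there is no $\alpha>0$ for which $\omega(\delta)=O(\delta^\alpha)$ as $\delta\to0$. Then there is a synchronized system (\ref{general}) with $m=2$ and $\kappa\ge2$ which satisfies $\mathbf{H_1}$ and $\mathbf{H_2}$, has nonsingular Jacobians, and obeys
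\[
\|DF_t(x)-DF_t(x')\|\le C\omega(|x-x'|)\qquad\text{for all }t,x,x'.
\]
\end{theorem}

\begin{proof}
For $k\ge1$, choose $\delta_k\in(0,1)$ such that $\epsilon_k:=\delta_k^{\,2^{-k-3}}\le\omega(\delta_k)$, and such that the integers $n_k=\lfloor\log_{16}(1/\delta_k)\rfloor$ are positive and strictly increasing. Then
\[
\delta_k\le16^{-n_k},\qquad \log_2(1/\epsilon_k)\le2^{-k-3}\cdot4(n_k+1)\le2^{-k}n_k .
\]
Let the \emph{type} of $t$ be the largest $k$ for which $n_k$ divides $t+1$, or $0$ if there is no such $k$. Define $F_t(y,u)=(y/2,g_t(u))$, where
\[
g_t(u)=\begin{cases}4u,&t\text{ of type }0,\\ 4\epsilon_k\delta_k\tanh(u/\delta_k),&t\text{ of type }k\ge1.\end{cases}
\]
Take $A=\{0\}$. We have $0<g_t'\le4$. For $t$ of type $k\ge1$, concavity gives
\[
|g_t'(u)-g_t'(u')|\le4\omega(\delta_k)\min\{1,|u-u'|/\delta_k\}\le4\omega(|u-u'|).
\]
So all the hypotheses hold. At most $n/n_k$ of the first $n$ steps have type $k$, and hence
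\[
a_n\ge4^n\prod_{k\ge1}\epsilon_k^{\,n/n_k}\ge2^n .
\]
Thus $\kappa\ge2$. On the other hand, any $n_k$ consecutive steps include one of type at least $k$. After that step $|u|\le4\delta_k$, and each later step multiplies $|u|$ by at most $4$. So every solution satisfies $|u(t)|\le4^{n_k}\delta_k\le4^{-n_k}$ for $t\ge t_0+n_k$, and the system is synchronized.
\end{proof}

\begin{remark}
The sparse small multipliers come from Kakutani's weighted shift. Rodrigues and Sol\`a-Morales \cite{RS} used that shift to build a stable $C^1$ map on a Hilbert space with an unstable linearization and a logarithmic modulus. Here time replaces the infinitely many coordinates, and the scales are adapted to an arbitrary non-H\"older modulus.
\end{remark}

\section{Synchronization analysis of coupled map lattices}

By Lemma \ref{lem:kappa} and Theorem \ref{thm:general}, the local behavior of (\ref{cml}) is governed by $\diam(\G)e^\mu$. We now find the largest value of $\diam(\G)$ in $\cls$.

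\subsection{The global upper bound}

\begin{theorem}\label{thm:global}
Let $X$ be a convex subset of a normed space, and let the maps $f_t:X\to X$ have a common Lipschitz constant $L>0$. If $\G\in\cls$, then every solution in $X^m$ of
\[
x^i(t+1)=\sum_{j=1}^mG_{ij}(t)f_t(x^j(t)),\qquad i=1,\dots,m,
\]
satisfies
\begin{equation}\label{main}
\diam(x(t))\le2\,(L\rho)^{t-t_0}\diam(x(t_0)),\qquad t\ge t_0 .
\end{equation}
\end{theorem}

\begin{proof}
The class is invariant under time shifts, so we may take $t_0=0$. Put
\[
d_t(i,j)=L^{-t}\|x^i(t)-x^j(t)\|,\qquad V(t)=\max_{i,j}d_t(i,j).
\]
Convex combinations do not increase the diameter, so $V$ is nonincreasing.

Suppose that $G_{ii'}(t)>0$ and $G_{jj'}(t)>0$. Then row $i$ of $G(t)$ is $r$ times the unit mass at $i'$ plus $1-r$ times a probability vector. The same is true of row $j$ and $j'$. Hence
\begin{equation}\label{onestep}
d_{t+1}(i,j)\le r\,d_t(i',j')+(1-r)V(t).
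\end{equation}

Suppose that $G(\tau)\cdots G(\tau-N+1)$ is scrambling. From any two vertices at time $\tau+1$, we can follow edges backward for $N$ steps and arrive at a common vertex. Applying (\ref{onestep}) along these two paths gives
\[
V(\tau+1)\le(1-r)\sum_{k=0}^{N-1}r^kV(\tau-k).
\]
By Lemma \ref{lem:scr}, such times $\tau$ form a sequence $\tau_0<\tau_1<\cdots$ with gaps at most $T$ and with $KT\le\tau_0<(m-1)T$. Lemma \ref{lem:run} now gives $V(t)\le\Lambda^{-(m-1)}\rho^tV(0)$. Finally, $\Lambda\ge1-r^N\ge1-2^{-(m-1)}$, so
\[
\Lambda^{m-1}\ge1-(m-1)2^{-(m-1)}\ge\tfrac12 .\qedhere
\]
\end{proof}

\subsection{An extremal topology sequence}

\begin{theorem}\label{thm:sharp}
For all $m\ge2$, $T\ge1$ and $0<r\le1/2$,
\[
\max_{\G\in\cls}\diam(\G)=\rho(m,r,T).
\]
The maximum is attained by a periodic sequence $\G^*$. The linear system $x(t+1)=G^*(t)x(t)$ has a solution with $x^m(t)\equiv0$ and $\diam(x(nT))=\rho^{nT}$ for all $n\ge0$.
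\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:global} with $X=\R$ and $f_t$ the identity, starting from the standard basis vectors. In every product of $n$ consecutive matrices, two entries of the same column then differ by at most $2\rho^n$. Hence $\diam(\G)\le\rho$.

We define $\G^*$ through its action on $x$. Vertex $m$ never changes its state. Arrange the vertices $1,\dots,m-1$ cyclically. For the block of steps $nT,\dots,nT+T-1$, let $b$ be the vertex congruent to $n+1$ modulo $m-1$, and let $b^+$ be its cyclic successor. In the first step of the block, set
\[
x^b\leftarrow(1-r)x^b+rx^m,\qquad x^i\leftarrow(1-r)x^b+rx^i\quad(i\ne b,m).
\]
In each of the other $T-1$ steps, set
\[
x^i\leftarrow(1-r)x^{b^+}+rx^i\qquad(i\ne m).
\]
The updates within a step are simultaneous. All diagonal entries and all nonzero entries belong to $\{r,1-r,1\}$. The graph of the first step of each block has a spanning tree, since $m$ reaches $b$ and $b$ reaches all remaining vertices. So $\G^*\in\cls$.

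At the start of a block, list the states of the vertices $1,\dots,m-1$ in cyclic order, beginning with $b$, as $y_1,\dots,y_{m-1}$. Put $y_m=x^m$. At the end of the block, list them beginning with $b^+$ as $y_1',\dots,y_{m-1}'$, and put $y_m'=y_m$. The rules give
\[
y_1'=y_1+r(y_2-y_1),\qquad y_k'=y_1'+q\,(y_{k+1}-y_2)\quad(1\le k\le m-1).
\]
Suppose that $y_{k+1}-y_k=c\,(\Lambda/q)^{k-1}$ for $1\le k\le m-1$, with $c>0$. Then for $k\le m-2$,
\[
y_{k+1}'-y_k'=q\,(y_{k+2}-y_{k+1})=\Lambda\,(y_{k+1}-y_k).
\]
By (\ref{root}) we have $rc=(1-\Lambda)(y_m-y_1)$, so also
\[
y_m'-y_1'=y_m-y_1-rc=\Lambda\,(y_m-y_1).
\]
Thus all $m-1$ gaps are multiplied by $\Lambda$, and the pattern repeats in the next block. Normalizing to $y_m=0$ and $y_1=-1$ gives the required solution. It shows that $\diam(\G^*)\ge\rho$.
\end{proof}

\begin{corollary}\label{cor}
The lattice (\ref{cml}) has the following thresholds.
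\begin{enumerate}
\item[(i)] Let $L>0$. All solutions satisfy $\diam(x(t))\to0$, for all $\G\in\cls$ and all $L$-Lipschitz maps $f$, if and only if $L\rho<1$.
\item[(ii)] Let $f$ be $C^1$ and satisfy $\mathbf{H_2}$. If $\mu<-\log\rho$, then every $\G\in\cls$ gives an exponentially synchronized lattice. If $\mu>-\log\rho$ and $f'$ is H\"older near $A$, then the lattice with coupling $\G^*$ is not synchronized.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency in (i) is Theorem \ref{thm:global}. For necessity, take $f(s)=Ls$ and multiply the solution in Theorem \ref{thm:sharp} by $L^t$. Part (ii) follows from Lemma \ref{lem:kappa} and Theorems \ref{thm:general} and \ref{thm:sharp}.
\end{proof}

\begin{remark}
By (\ref{gap}), $1-\rho\sim r^{(m-2)T+1}/T$ as $r\to0$. This exceeds the gap provided by (\ref{classical}) by a factor asymptotic to $(m-1)r^{1-T}$. The constant $2$ in (\ref{main}) is also the best absolute constant. Indeed, for $m=2$, $r=1/2$ and $f_t$ the identity, the sequence $\G^*$ leaves the states unchanged for $T-1$ steps, while $\rho^{T-1}\to1/2$ as $T\to\infty$.
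\end{remark}

\begin{remark}
For $T=1$, Theorem \ref{thm:sharp} gives the projection joint spectral radius, in the sense of \cite{LAJ}, of the set of all stochastic matrices that have a spanning tree and whose diagonal and nonzero entries are at least $r$. In \cite{LAJ} the diagonal entries are required to exceed $r$ strictly. For $r<1/2$ this does not change the supremum, because $\rho$ is continuous in $r$.
\end{remark}

\section{Illustrations}

\subsection{Tent maps}

The threshold in Corollary \ref{cor}(i) is also reached by bounded chaotic maps. Let $f(s)=L\min\{s,1-s\}$ on $[0,1]$, with $1<L\le2$. If $L\rho<1$, then (\ref{main}) gives uniform synchronization on all of $[0,1]^m$ for every $\G\in\cls$.

Suppose instead that $L\rho\ge1$. Let $p=L/(1+L)$ be the positive fixed point and let $b=p-1/2$, so that $f$ has slope $-L$ on $[p-b,p+b]$. Let $z(t)$ be the linear solution in Theorem \ref{thm:sharp}. Since $z^m\equiv0$, Theorem \ref{thm:global} gives $|z^i(t)|\le2\rho^t$. For any $n$, the vectors
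\[
x(t)=pe+\tfrac b2\,(L\rho)^{-nT}(-L)^tz(t),\qquad 0\le t\le nT,
\]
therefore stay in $[p-b,p+b]^m$. They solve (\ref{cml}) with coupling $\G^*$, and $\diam(x(nT))=b/2$. So all networks in $\cls$ synchronize the tent map uniformly if and only if $L<1/\rho$.

\subsection{Small networks}

For $T=1$, equation (\ref{fixed}) is the characteristic equation for the probability of seeing no run of $m-1$ successes in trials with success probability $r$ \cite[Chapter XIII]{Fel}. If also $r=1/2$, then $2\rho$ is the positive root of $\xi^{m-1}=\xi^{m-2}+\dots+\xi+1$. For $m=3$ this is the golden ratio. The table lists rounded values for $r=1/2$.

\begin{center}
\begin{tabular}{ccccc}
\hline
$m$&$T$&bound (\ref{classical})&exact value $\rho$&critical slope $1/\rho$\\
\hline
3&1&0.8660&0.8090&1.2361\\
4&1&0.9565&0.9196&1.0874\\
3&2&0.9840&0.9436&1.0598\\
4&2&0.9974&0.9875&1.0127\\
\hline
\end{tabular}
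\end{center}

\section{Conclusion}

The Hajnal diameter decides exponential synchronization of a time-varying network. Apart from the borderline value $\kappa=1$, it also decides synchronization at any speed, and H\"older continuity of the Jacobians is exactly the regularity needed for this. Under the joint spanning tree condition, its largest value for the coupling sequence is $\rho(m,r,T)$. This number gives the worst-case threshold both for local and for global synchronization.

Two questions are not settled here. The example in Theorem \ref{thm:holder} is not a lattice of the form (\ref{cml}), so less regularity might suffice for lattices. Also, if spanning trees are required only on the fixed blocks $[nT,(n+1)T)$, our results place the worst rate between $\rho(m,r,T)$ and $\rho(m,r,2T-1)$, but do not determine it.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
The sequence $a_n$ is submultiplicative, so $a_n^{1/n}$ converges to its infimum. The limit is at least $\kappa$. Let $d>\kappa$. Each $s\in A$ has an integer $n(s)\ge1$ with $\sup_{t_0}\|\Pi(n(s),t_0,s)\|<d^{n(s)}$. By equicontinuity, this inequality persists in a neighborhood of $s$, and finitely many such neighborhoods cover $A$. Any orbit segment in $A$ can therefore be cut into pieces of the corresponding lengths, with a remainder of bounded length. This gives $a_n\le Cd^n$, so the limit is $\kappa$.

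The same argument gives $\lim_n\sup_{s\in A}|(f^n)'(s)|^{1/n}=e^\mu$. For the lattice, $\hat D_t(s)=f'(s)\hat G(t)$. Hence $a_n$ is the product of $\sup_{s\in A}|(f^n)'(s)|$ and $\sup_{t_0}\|\hat G(t_0+n-1)\cdots\hat G(t_0)\|$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:root}]
For $\lambda>0$,
\begin{align*}
\Bigl(\frac q\lambda\Bigr)^K\Bigl[(1-\lambda)\sum_{j=0}^K\Bigl(\frac\lambda q\Bigr)^j-r\Bigr]
&=(1-q)\sum_{j=0}^{K-1}\Bigl(\frac q\lambda\Bigr)^j+(1-r)\Bigl(\frac q\lambda\Bigr)^K-\lambda\\
&=(1-r)\sum_{k=0}^{N-1}r^k\lambda^{-\lfloor k/T\rfloor}-\lambda .
\end{align*}
The last expression is strictly decreasing, is positive near $0$, and equals $-r^N$ at $1$. So there is a unique positive root, it is less than $1$, and it satisfies (\ref{fixed}). From (\ref{fixed}) and $\Lambda<1$ we get $\Lambda\ge1-r^N$. From (\ref{root}) and $\sum_{j=0}^K(\Lambda/q)^j\le q^{-K}/(1-q)$ we get $1-\Lambda\ge r^N(1-q)$.
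\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scr}]
The \emph{$n$-step ancestors} of $i$ at time $t$ are the vertices $j$ with $[G(t-1)\cdots G(t-n)]_{ij}>0$. The ancestors of a set are the ancestors of its members. These sets increase with $n$, because the diagonals are positive. A pair of vertices is \emph{$n$-split at time $t$} if their $n$-step ancestor sets are disjoint. A vertex is \emph{active at step $t$} if it has an incoming edge from another vertex in the graph of $G(t)$. Over any $T$ consecutive steps, at most one vertex is never active, since such a vertex must be the only root of the union.

We begin with the standard growth argument; compare \cite[Lemma 6]{CFN}. Let $I,J$ be disjoint nonempty sets. They cannot both contain a given root. So over any $T$ consecutive steps, one of them receives an edge from outside itself, and its ancestor set grows. Since two sets of total size $m+1$ intersect, we obtain:
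\begin{itemize}
\item[$(*)$] If $I,J$ are nonempty and $|I|+|J|\ge c$, where $c\le m+1$, then their $(m+1-c)T$-step ancestor sets intersect.
\end{itemize}

We claim that \emph{at any time $t\ge KT$, at most one pair is $KT$-split}. Suppose that two distinct pairs are. If they are $\{i,j\}$ and $\{i,j'\}$, then $(*)$ with $I=\{i\}$, $J=\{j,j'\}$ and $c=3$ gives a contradiction. If they are disjoint, then $m\ge4$, and in one of the pairs both vertices are active at some point during the steps $t-T,\dots,t-1$. The $T$-step ancestor sets of these two vertices have total size at least $4$. By $(*)$, their ancestors meet within $(m-3)T$ further steps, that is, within $KT$ steps in all. This is again a contradiction, and the claim follows.

Call $\tau\ge KT$ \emph{bad} if $G(\tau)\cdots G(\tau-N+1)$ is not scrambling. Then some pair $p_\tau$ is $N$-split at time $\tau+1$. Neither of its vertices is active at step $\tau$. Otherwise their one-step ancestor sets would have total size at least $3$, and by $(*)$ their ancestors would meet within $KT$ further steps. Therefore $p_\tau$ is $KT$-split at time $\tau$. It is also $KT$-split at time $\tau+1$, because $KT<N$.

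If $\tau$ and $\tau+1$ are both bad, the claim at time $\tau+1$ gives $p_\tau=p_{\tau+1}$. So $T$ consecutive bad times would produce two vertices that are never active during $T$ consecutive steps. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:run}]
We may assume that $V(0)=1$. Put $\tau_n=\tau_0+nT$ for $n<0$, and put $g_n=\tau_n-\tau_{n-1}\in\{1,\dots,T\}$. Define a positive function $U$ on $\Z$, equal to a constant $U_n$ on each interval $(\tau_{n-1},\tau_n]$, as follows. Let $U_n=\Lambda^n$ for $n\le0$. For $n\ge0$, let
\begin{equation}\label{Urec}
U_{n+1}=R(\tau_n),\qquad\text{where}\quad R(t)=(1-r)\sum_{k=0}^{N-1}r^kU(t-k).
\end{equation}
By (\ref{fixed}), this relation also holds for $n<0$, and $U_1=\Lambda$. Induction on $t$, using (\ref{rec}) and the monotonicity of $V$, gives $V(t)\le U(t)$ for $t\ge0$. It suffices to prove that
\begin{equation}\label{goal}
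U_{M+1}\le\Lambda^{1+(\tau_M-\tau_0)/T},\qquad M\ge0 .
\end{equation}
Indeed, for $\tau_M<t\le\tau_{M+1}\le\tau_M+T$ this gives $V(t)\le\rho^{\,t-\tau_0}$, and for $t\le\tau_0$ that bound is trivial.

If $T=1$ or $K=0$, then (\ref{fixed}) and (\ref{Urec}) give $U_n=\Lambda^n$ for all $n$, which implies (\ref{goal}). From now on, let $T\ge2$ and $K\ge1$.

\emph{Step 1: the decrements.}
We have $R(t)=(1-r)U(t)+rR(t-1)-(1-r)r^NU(t-N)$. So for $\tau_{n-1}<t\le\tau_n$,
\[
U_n-R(t)=r\bigl(U_n-R(t-1)\bigr)+(1-r)r^NU(t-N).
\]
Starting from $R(\tau_{n-1})=U_n$ and iterating, we get
\[
U_n-U_{n+1}=(1-r)r^N\sum_{k=0}^{g_n-1}r^kU(\tau_n-N-k).
\]
In particular, $U$ is nonincreasing. The arguments of $U$ in this sum are all less than $\tau_n-KT\le\tau_{n-K}$. The last one equals $\tau_{n-1}-KT\le\tau_{n-K-1}$. Hence
\begin{equation}\label{dec}
U_n-U_{n+1}\ge r^N\bigl[(1-r^{g_n-1})U_{n-K}+(1-r)r^{g_n-1}U_{n-K-1}\bigr],
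\end{equation}
with equality for $n=0$. Put $\theta=1-(1-r)/\Lambda$. Since $1-r\le\Lambda<1$, we have $0\le\theta\le r$. The equality for $n=0$ reads
\begin{equation}\label{ident}
1-\Lambda=r^N\Lambda^{-K}(1-\theta r^{T-1}).
\end{equation}

\emph{Step 2: comparison with regular spacing.}
Define
\[
\delta_n=\max\Bigl\{0,\log\frac{U_{n+1}}{\Lambda U_n}\Bigr\},\qquad
\Delta_n=\sum_{j=1}^{K+1}\delta_{n-j},\qquad
w(g)=\frac{1-\theta r^{g-1}}{1-\theta r^{T-1}},\qquad h=\frac{1-\Lambda}{\Lambda}.
\]
Then $\delta_n=0$ for $n\le0$, and $0<w(g)\le1$ for $1\le g\le T$. Also $U_{n-j}\ge\Lambda^{-j}e^{-\Delta_n}U_n$ for $0\le j\le K+1$. So (\ref{dec}) and (\ref{ident}) yield
\[
1-\frac{U_{n+1}}{U_n}\ge(1-\Lambda)\,w(g_n)\,e^{-\Delta_n}\ge(1-\Lambda)\bigl(w(g_n)-\Delta_n\bigr).
\]
Thus $U_{n+1}/(\Lambda U_n)\le1+h(1-w(g_n)+\Delta_n)$, and therefore
\begin{equation}\label{delta}
\delta_n\le h\bigl(1-w(g_n)+\Delta_n\bigr).
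\end{equation}

The function $1-w(g)$ is convex in $g$ and vanishes at $g=T$. Since $\theta\le r\le1/2$,
\[
1-w(1)\le\frac{r(1-r^{T-1})}{1-r^T}=1-\frac1{1+r+\dots+r^{T-1}} .
\]
The right side is at most $1/3$ for $T=2$, at most $3/7$ for $T=3$, and at most $1/2$ for $T\ge4$. In each case it is at most $\frac23(1-1/T)$. By convexity,
\begin{equation}\label{convex}
1-w(g)\le\tfrac23\,(1-g/T),\qquad 1\le g\le T.
\end{equation}

\emph{Step 3: summation.}
Sum (\ref{delta}) over $n=1,\dots,M$, and use (\ref{convex}) together with $\sum_{n=1}^M\Delta_n\le(K+1)\sum_{n=1}^M\delta_n$. This gives
\[
\bigl(1-(K+1)h\bigr)\sum_{n=1}^M\delta_n\le\frac{2h}3\sum_{n=1}^M\Bigl(1-\frac{g_n}T\Bigr).
\]
By (\ref{gap}), $1-\Lambda\le r^N\le2^{-(2K+1)}$, so $h\le1/(2^{2K+1}-1)$. It follows that $(K+\frac43)h\le\frac13$ for every $K\ge1$. Equivalently, $1-(K+1)h\ge(2+h)/3$. Since $2h/(2+h)\le\log(1+h)=-\log\Lambda$, we obtain
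\[
\sum_{n=1}^M\delta_n\le-\Bigl(M-\frac{\tau_M-\tau_0}T\Bigr)\log\Lambda .
\]
Combined with $U_{M+1}\le\Lambda^{M+1}\exp\bigl(\sum_{n=1}^M\delta_n\bigr)$, this proves (\ref{goal}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{LAJ} {\sc W. Lu, F. M. Atay, J. Jost}, {\em Synchronization of discrete-time dynamical networks with time-varying couplings}, SIAM J. Math. Anal., 39 (2007), pp. 1231--1259. Statements are numbered as in arXiv:0812.2706.

\bibitem{Mor} {\sc L. Moreau}, {\em Stability of multiagent systems with time-dependent communication links}, IEEE Trans. Automat. Control, 50 (2005), pp. 169--182.

\bibitem{CMA} {\sc M. Cao, A. S. Morse, B. D. O. Anderson}, {\em Reaching a consensus in a dynamically changing environment: a graphical approach}, SIAM J. Control Optim., 47 (2008), pp. 575--600.

\bibitem{CFN} {\sc B. Charron-Bost, M. F\"ugger, T. Nowak}, {\em Approximate consensus in highly dynamic networks: the role of averaging algorithms}, arXiv:1408.0620.

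\bibitem{OT} {\sc A. Olshevsky, J. N. Tsitsiklis}, {\em Degree fluctuations and the convergence time of consensus algorithms}, arXiv:1104.0454.

\bibitem{AB} {\sc D. Angeli, P.-A. Bliman}, {\em Tight estimates for convergence of some non-stationary consensus algorithms}, arXiv:0706.0630.

\bibitem{OM} {\sc R. Ofir, A. S. Morse}, {\em On determining the convergence rate of an infinite product of stochastic matrices}, arXiv:2607.03623.

\bibitem{JJ} {\sc J. Jost, M. P. Joy}, {\em Spectral properties and synchronization in coupled map lattices}, Phys. Rev. E, 65 (2001), 016201.

\bibitem{LC} {\sc W. Lu, T. Chen}, {\em Global synchronization of discrete-time dynamical network with a directed graph}, IEEE Trans. Circuits Syst. II, 54 (2007), pp. 136--140.

\bibitem{Wu} {\sc C. W. Wu}, {\em Synchronization in dynamical systems coupled via multiple directed networks}, arXiv:2011.07206.

\bibitem{ABS} {\sc P. Ashwin, J. Buescu, I. Stewart}, {\em From attractor to chaotic saddle: a tale of transverse instability}, Nonlinearity, 9 (1996), pp. 703--737.

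\bibitem{RS} {\sc H. M. Rodrigues, J. Sol\`a-Morales}, {\em An example on Lyapunov stability and linearization}, arXiv:1902.02111.

\bibitem{Haj} {\sc J. Hajnal}, {\em Weak ergodicity in non-homogeneous Markov chains}, Proc. Cambridge Philos. Soc., 54 (1958), pp. 233--246.

\bibitem{Sch} {\sc S. J. Schreiber}, {\em On growth rates of subadditive functions for semiflows}, J. Differential Equations, 148 (1998), pp. 334--350.

\bibitem{Hen} {\sc D. Henry}, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Fel} {\sc W. Feller}, {\em An Introduction to Probability Theory and Its Applications}, Vol. I, 3rd ed., Wiley, 1968.

\end{thebibliography}
\end{document}
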